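\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}

\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cd}{c\`adl\`ag}
\newcommand{\cc}[1]{\llbracket 0,#1\rrbracket}
\newcommand{\co}[1]{\llbracket 0,#1\llbracket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{A short proof of the decomposition of optional measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract:} A normalized measure on the optional
$\sigma$-field splits into a non-negative local martingale $L$ and a
non-increasing discounting process $D$. We give a short proof of this theorem in
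the full form due to Penner and R\'eveillac, with necessity, sufficiency, and both
uniqueness statements. The proof needs no stochastic calculus. One elementary
identity, applied first with $D$ and then with $1/D$, gives both implications.

\medskip\noindent\textit{Key words:} Decomposition of optional measures,
Multiplicative decomposition, Local martingales, Discounting ambiguity.

\medskip\noindent\textit{AMS 2020 subject classification:} Primary: 60G07;
Secondary: 60G44, 60G40, 91G70.\par}

\section{Introduction}

A linear valuation of a cash flow combines two choices: a probabilistic model,
and a rule for discounting. In the dual representations of risk measures for
processes \cite{cdk4}, both are encoded in a non-decreasing adapted process $a$,
or equivalently in a measure on the optional $\sigma$-field. They are separated
by writing
\[
da=-L\,dD,
\]
where the local martingale $L$ stands for the model, and the non-increasing
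process $D$ for the discounting.

This decomposition is due to Kardaras \cite[Theorem 2.1]{kard10} in continuous
time, and to Acciaio, F\"ollmer and Penner \cite[Theorem 3.4]{afp} in discrete
time; see \cite{kard15} for its use in the study of random times. Penner and
R\'eveillac \cite[Theorem 4.2]{pr} characterized the pairs $(L,D)$ that occur, and
determined the extent to which they are unique. Their theorem is the subject of
this note.

The product $LD$ has to be the supermartingale $U=M-a$, where
$M_t=\E[a_T|\F_t]$. The problem is thus an optional relative of the
multiplicative decomposition of \cite{iw65} and \cite[Chapter VI]{jacod}, and its
difficulty lies at the time when $U$ vanishes. If $U$ stays positive, one can
solve a linear equation for $D$, and check by It\^o calculus that $U/D$ is a local
martingale; see \cite{kard10}, and \cite{li} for honest times. In \cite{kard10} the
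general case is reached by perturbing $a$ and passing to a limit. In \cite{pr},
$L$ is a stochastic exponential on a predictable interval. It is extended beyond
that interval by means of the Doob--Meyer decomposition, and $U=LD$ is verified
by comparing three exponential formulas. Existence and uniqueness are then
completed by distinguishing the ways in which $U$ can reach zero.

We keep the equation for $D$ from \cite{kard10,pr}, and the idea of obtaining $L$
as a quotient. The simplification comes from the pathwise formulas
\begin{equation}\label{inversion}
M_t=L_tD_{t-}-\int_{[0,t)}L_s\,dD_s,
\qquad
L_t=M_tC_{t-}-\int_{[0,t)}M_s\,dC_s,\qquad C:=1/D,
\end{equation}
the second of which holds as long as $D_{t-}>0$. The two right-hand sides have the
same form, and optional sampling shows that an expression of this form has constant
expectation. So one lemma yields both implications of the theorem. Moreover,
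the second formula involves no division by $U$, and we localize it along the
levels of $D$. As a result, the way in which $U$ reaches zero plays no role. We use
no It\^o formula, quadratic variation, Doob--Meyer decomposition, predictable
stopping times, or approximation of $a$. A stochastic integral occurs only in the
statement of the theorem, where it describes a stopped process.

Section~\ref{prelim} fixes the notation and lists the textbook facts that we
need. Section~\ref{sec:dec} contains two lemmas, the theorem, and its proof.

\section{Preliminaries and notation}\label{prelim}

Let $0<T\le\infty$, let $(\Omega,\F_T,(\F_t)_{t\in[0,T]},\P)$ satisfy the usual
conditions, and put $\F_{T-}:=\bigvee_{t<T}\F_t$. Stopping times take values in
$[0,T]$, and $\inf\emptyset:=T$. Statements about paths hold outside a single null
set. A \emph{martingale} is \cd\ and indexed by the closed interval $[0,T]$, so it
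is uniformly integrable. As in \cite{pr}, an adapted \cd\ process $L$ on $[0,T]$ is
a \emph{local martingale} if there are stopping times $\theta_n\uparrow T$ such
that each stopped process $L^{\theta_n}$ is a martingale.

A monotone process $A$ is always adapted and right-continuous, and comes with a
prescribed value $A_{0-}$. Its Stieltjes measure $dA$ lives on $[0,T]$, and has the
atom $\Delta A_t=A_t-A_{t-}$ at each $t\in[0,T]$.

Besides optional sampling, Doob's maximal inequality, and the martingale
convergence theorems, we use the following facts; see
\cite[Sections 0.4, II.2 and II.3]{ry}.
\begin{itemize}
\item[(F1)] If $X\ge0$ is adapted and right-continuous, and $\E[X_\rho]=1$ for all
stopping times $\rho$, then $X$ is a martingale. (Compare $\rho=T$ with the
stopping time that equals $t$ on a set of $\F_t$ and $T$ elsewhere. Left limits
exist for every right-continuous martingale.)
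\item[(F2)] Right-continuous functions of finite variation satisfy
$d(FG)=F_-\,dG+G\,dF$.
\item[(F3)] Let $dH$ be a finite positive measure on an interval $[0,r]$, with
continuous part $dH^c$. The equation
\begin{equation}\label{linear}
D_t=1-\int_{[0,t]}D_{s-}\,dH_s,\qquad D_{0-}=1,
\end{equation}
has exactly one \cd\ solution on $[0,r]$, namely
\begin{equation}\label{product}
D_t=e^{-H^c_t}\prod_{0\le s\le t}(1-\Delta H_s).
\end{equation}
\end{itemize}

\section{Decomposition of optional measures}\label{sec:dec}

We start with two lemmas. The first is a variant of \cite[VI.57]{dm2}, and is
proved by the usual change of time.

\begin{lemma}\label{lem:parts}
Let $X\ge0$ be a martingale, $A$ a monotone process with values in $[0,\infty]$
and $A_{0-}=1$, and $\rho$ a stopping time such that $A_{\rho-}$ is bounded. Then
\[
\E\Big[X_\rho A_{\rho-}-\int_{[0,\rho)}X_s\,dA_s\Big]=\E[X_0].
\]
\end{lemma}

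\begin{proof}
Put $B:=|A-1|$ and $\gamma_u:=\inf\{t\mid B_t>u\}$ for $u\ge0$. Then
$\{\gamma_u<\rho\}=\{u<B_{\rho-}\}$, and the change of variables $s=\gamma_u$ and
optional sampling give
\[
\E\Big[\int_{[0,\rho)}X_s\,dB_s\Big]
=\int_0^\infty\E\big[X_{\gamma_u}\ind_{\{\gamma_u<\rho\}}\big]\,du
=\int_0^\infty\E\big[X_{\rho}\ind_{\{u<B_{\rho-}\}}\big]\,du
=\E[X_\rho B_{\rho-}]<\infty.
\]
The claim follows, since $A=1\pm B$ and $\E[X_\rho]=\E[X_0]$.
\end{proof}

The second lemma is known in substance; see \cite[Appendix A]{cfr},
\cite[Lemma 4.1]{pr} and \cite[Proposition B.1]{cg}. We prove it directly, by
checking expectations up to the passage times of high levels, a device also used
in \cite{kkn}.

\begin{lemma}\label{lem:extend}
Let $(\sigma_m)$ be a non-decreasing sequence of stopping times. Let $L\ge0$ be
defined on $\bigcup_m\cc{\sigma_m}$, and assume that each $L^{\sigma_m}$ is a
martingale with mean $1$. Then
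\begin{equation}\label{frozen}
L_t=\lim_{m\to\infty}L_{t\wedge\sigma_m},\qquad t\in[0,T],
\end{equation}
extends $L$ to a local martingale with $L_{T-}=\E[L_T|\F_{T-}]$.
\end{lemma}

\begin{proof}
The non-negative martingale $(L_{\sigma_m})_m$ converges, so \eqref{frozen} defines
an adapted process. It is right-continuous, being constant from time
$\sup_m\sigma_m$ on. Let $\rho_k:=\inf\{t\mid L_t>k\}$. The maximal inequality for
the martingales $L^{\sigma_m}$ gives $\P[\rho_k<T]\le1/k$, so $\rho_k=T$ for all
large $k$, almost surely. For a stopping time $\rho\le\rho_k$ we have
\[
0\le L_{\rho\wedge\sigma_m}\le k+L_\rho,
\]
and $\E[L_\rho]\le1$ by Fatou's lemma. Dominated convergence now yields
$\E[L_\rho]=1$, so $L^{\rho_k}$ is a martingale by (F1). Finally,
$\E[L^{\rho_k}_T|\F_{T-}]=L^{\rho_k}_{T-}$, which is the last assertion on the set
$\{\rho_k=T\}\in\F_{T-}$.
\end{proof}

We can now state \cite[Theorem 4.2]{pr}. Remarks~\ref{rem:statement} compare our
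wording with the original.

\begin{theorem}\label{decomposition}
For a process $a=(a_t)_{t\in[0,T]}$ with $a_{0-}=0$ the following are equivalent.
\begin{itemize}
\item[(i)] $a$ is adapted, right-continuous and non-decreasing, and $\E[a_T]=1$.
\item[(ii)] There are adapted \cd\ processes $L,D\ge0$ such that
\begin{itemize}
\item[1)] $L$ is a local martingale, $\E[L_0]=1$, and $L_{T-}=\E[L_T|\F_{T-}]$;
\item[2)] $D$ is non-increasing, $D_{0-}=1$, and $L_TD_T=0$;
\item[3)] $LD$ is of class (D);
\item[4)] $a_t=-\int_{[0,t]}L_s\,dD_s$ for all $t\in[0,T]$.
\end{itemize}
\end{itemize}
For every such pair, $LD$ is the supermartingale $(\E[a_T|\F_t]-a_t)_{t\in[0,T]}$,
and $L_0=\E[a_T|\F_0]$; in particular $L_0=1$ if $\F_0$ is trivial. Any two pairs
are indistinguishable on $\co{\zeta}$, and hence on $\co{\tau}$, where
\[
\zeta:=\inf\{t\mid a_t=\E[a_T|\F_t]\}\;\ge\;\tau:=\inf\{t\mid a_t=a_T\}.
\]
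Up to indistinguishability on $[0,T]$, exactly one pair also satisfies
\begin{itemize}
\item[5)] $\displaystyle L_t=L_0+\int_{(0,t]}\ind_{\{D_{s-}>0\}}\,dL_s$ \ and \
$\displaystyle D_t=1+\int_{[0,t]}\ind_{\{L_s>0\}}\,dD_s$ \ for all $t\in[0,T]$.
\end{itemize}
\end{theorem}

By Dol\'eans' theorem \cite[VI.65]{dm2}, the probability measures on the optional
$\sigma$-field that vanish on evanescent sets are exactly those of the form
$\E_\mu[X]=\E[\int_{[0,T]}X_s\,da_s]$ with $a$ as in (i). So the theorem can be
restated for measures.

\begin{corollary}
These measures are exactly those given by
$\E_\mu[X]=\E[-\int_{[0,T]}X_sL_s\,dD_s]$, for bounded optional $X$, with a pair
$(L,D)$ of non-negative adapted \cd\ processes satisfying 1)--3).
\end{corollary}

\begin{remark}\label{rem:five}
Condition 5) has an elementary meaning. For $D$ as in 2), let
\begin{equation}\label{sigma}
\sigma_m:=\inf\{t\mid D_t<1/m\},\qquad\text{so that}\qquad
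\{D_->0\}=\bigcup_m\cc{\sigma_m}.
\end{equation}
The integral of $\ind_{\cc{\sigma_m}}$ with respect to the non-negative
supermartingale $L$ is $L^{\sigma_m}-L_0$, and stochastic integrals are continuous
in probability under bounded pointwise convergence of predictable integrands
\cite[Theorem I.4.31]{js}. Thus the first half of 5) says that \eqref{frozen}
holds for each $t$, as a limit in probability. The second half says that $dD$ does
not charge $\{L=0\}$.
\end{remark}

\noindent\textit{Proof of Theorem~\ref{decomposition}.}
Whenever $a$ satisfies (i), we write
\[
M_t:=\E[a_T|\F_t],\qquad U:=M-a\ge0,\qquad V:=M-a_-=U+\Delta a.
\]

\medskip\noindent\textbf{Step 1: (ii) implies (i).}\\
By 4), $a$ is adapted, right-continuous and non-decreasing, and
\[
N_t:=a_t+L_tD_t=a_{t-}+L_tD_{t-}=L_tD_{t-}-\int_{[0,t)}L_s\,dD_s.
\]
Take a localizing sequence $\theta_n\uparrow T$ for $L$; truncating at
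deterministic times, we may assume $\theta_n<T$. By Lemma~\ref{lem:parts} for
$(X,A)=(L^{\theta_n},D)$ and (F1), each $N^{\theta_n}$ is a martingale with mean $1$.
Monotone convergence and 3) show that $N_{\theta_n}\to N_{T-}$ in $L^1$, so
$N_t=\E[N_{T-}|\F_t]$ for $t<T$. Since $N_T=a_{T-}+L_TD_{T-}$, property 1) gives
$\E[N_T|\F_{T-}]=N_{T-}$. Hence $N$ is a martingale, with $N_0=L_0$ and, by 2),
$N_T=a_T$. Therefore $\E[a_T]=1$ and $N=M$, that is,
\begin{equation}\label{necessary}
L_0=M_0,\qquad LD=U,\qquad LD_-=V.
\end{equation}

\medskip\noindent\textbf{Step 2: Construction of $D$.}\\
Now assume (i), and let $\tau_n:=\inf\{t\mid U_t<1/n\}$. As $U$ is right-continuous
and $U_T=0$,
\[
\E[a_T-a_{\tau_n}]=\E[U_{\tau_n}]\le1/n.
\]
So $a_{\tau_n}\uparrow a_T$, and $da$ is carried by $\Gamma:=\bigcup_n\cc{\tau_n}$.
At time $\sup_n\tau_n$ we thus have $a=a_T$ and $U=0$, while $U>0$ earlier. Hence
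$\tau\le\sup_n\tau_n=\zeta$.

We have $V\ge U\ge1/n$ on $\co{\tau_n}$, and $V\ge\Delta a$ everywhere. Consequently
$da$ does not charge $\{V=0\}$, and the measure
\[
dH:=\ind_{\{V>0\}}\frac{da}{V}
\]
satisfies $V\,dH=da$. It is carried by $\Gamma$ and finite on each $\cc{\tau_n}$.
Its atoms are at most $1$, and they are less than $1$ on $\co{\tau_n}$.

Define the adapted non-increasing process $D$ by \eqref{product}, with
$e^{-\infty}:=0$. By (F3) it is the only solution of \eqref{linear} on each
$\cc{\tau_n}$. Outside $\Gamma$, both \eqref{linear} and \eqref{product} reduce to
$D_t=\lim_nD_{\tau_n}$. So $D$ is the only $[0,1]$-valued \cd\ solution of
\eqref{linear} on $[0,T]$. Formula \eqref{product} also shows that
$D_{\tau_n-}>0$, so that $\Gamma\subseteq\{D_->0\}$. In summary,
\begin{equation}\label{key}
V\,dD=-D_-\,da,\qquad\text{and $da$ and $dD$ are carried by }\{D_->0\}\cap\{V>0\}.
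\end{equation}

\medskip\noindent\textbf{Step 3: Construction of $L$.}\\
Take $\sigma_m$ as in \eqref{sigma}. As \eqref{necessary} dictates, we put
\[
L:=V/D_-\qquad\text{on }\{D_->0\}=\bigcup_m\cc{\sigma_m}.
\]
Comparing atoms in \eqref{key} gives $VD=UD_-$, so $LD=U$ on this set. In
particular $L=U/D$ on $\co{\sigma_m}$, and $L^{\sigma_m}$ is adapted and
right-continuous.

Let $C:=1/D$. On $\co{\sigma_m}$ we have $C\le m$, and $D_-\,dC=-C\,dD$ by (F2). This
turns \eqref{key} into $V\,dC=C\,da$, and therefore
\[
d(aC)=a_-\,dC+C\,da=(a_-+V)\,dC=M\,dC\qquad\text{on }\co{\sigma_m}.
\]
Hence, for every stopping time $\rho\le\sigma_m$,
\[
L_\rho=(M_\rho-a_{\rho-})\,C_{\rho-}=M_\rho C_{\rho-}-\int_{[0,\rho)}M_s\,dC_s .
\]
Lemma~\ref{lem:parts} for $(X,A)=(M,C)$ gives $\E[L_\rho]=1$, so $L^{\sigma_m}$ is a
martingale by (F1). We extend $L$ to $[0,T]$ by \eqref{frozen}.

Property 1) now holds by Lemma~\ref{lem:extend}. Since $LD$ equals $U$ on
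$\{D_->0\}$ and vanishes elsewhere, we have $0\le LD\le U\le M$; together with
$U_T=0$, this gives 2) and 3). Dividing \eqref{key} by $D_-$ gives 4). Finally, $dD$
is carried by $\{D_->0\}\cap\{V>0\}\subseteq\{L>0\}$, so 5) holds by
Remark~\ref{rem:five}.

\medskip\noindent\textbf{Step 4: Uniqueness.}\\
Let $(\tilde L,\tilde D)$ be any pair as in (ii). Then $\tilde L\tilde D_-=V$ by
\eqref{necessary}. Multiplying $\tilde L\,d\tilde D=-da=-V\,dH$ by $\tilde D_-$, we get
\begin{equation}\label{unique}
d\tilde D=-\tilde D_-\,dH\qquad\text{on }\{V>0\}.
\end{equation}
This set contains each $\co{\tau_n}$. So (F3) yields $\tilde D=D$, and then
$\tilde L=V/D_-=L$, on $\bigcup_n\co{\tau_n}=\co{\zeta}$.

If the pair also satisfies 5), then $d\tilde D$ does not charge
$\{V=0\}=\{\tilde L=0\}\cup\{\tilde D_-=0\}$, and neither does $dH$. Thus
\eqref{unique} holds on all of $[0,T]$, and $\tilde D=D$ by Step 2. It follows that
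$\tilde L=V/D_-=L$ on every $\cc{\sigma_m}$. Both processes satisfy \eqref{frozen},
so they are indistinguishable.\hfill$\square$

\begin{remarks}\label{rem:statement}
Theorem~\ref{decomposition} contains all assertions of \cite[Theorem 4.2]{pr}. The
wording differs at the following points.
\begin{enumerate}
\item In \cite{pr} the normalization is $L_0=1$. By \eqref{necessary} this is
possible exactly when $\E[a_T|\F_0]=1$, for instance when $\F_0$ is trivial, and then
it holds for every pair in (ii). Writing $\E[L_0]=1$ covers a general $\F_0$ as well.
\item The times $\tau$ and $\zeta$ are identified in \cite{pr}, but they can differ.
Let $\F_t$ be trivial for $t<T$, let $a=0$ on $[0,T)$, and let $a_T$ be $0$ or $2$ with
equal probability. Then $\zeta=T$, while $\tau=0$ on $\{a_T=0\}$. We have proved
uniqueness on the larger interval.
\item In \cite{pr} the condition $D\ge0$ is implicit, and only $LD\ge0$ is written.
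Allowing negative values adds nothing. Indeed, $L=0$ on $\{D<0\}$, so $(L,D^+)$
satisfies (ii) with the same $a$ and the same product. Moreover $D=D^+$ on
$\co{\zeta}$, where $LD>0$, and 5) forces $D=D^+$ everywhere.
\item The second integral in 5) includes the point $0$, as it must when $a_0>0$.
\item The localizing sequence $(\rho_k)$ of Lemma~\ref{lem:extend} is eventually
equal to $T$. So the theorem also holds if this is made part of the definition
of a local martingale on $[0,T]$.
\end{enumerate}
\end{remarks}

\end{document}
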